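# Principal spectra of Frobenius seaweeds: a sharp lower bound, all scaling limits, and log-concavity for almost all maximal parabolics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\mathfrak g\subset\mathfrak{sl}(n)$, $n\ge2$, be a Frobenius seaweed. Let $h_k$ be the multiplicity of $k$ as an eigenvalue of the adjoint of a principal element, and let $N$ be the largest eigenvalue. Write $W(a,b)$ for the maximal parabolic with block sizes $a,b$. It is Frobenius exactly when $\gcd(a,b)=1$.

**Known results.**

- Coll, Hyatt and Magnant [CHM] proved that $h_k=h_{1-k}\ge1$ for $1\le k\le N$. The symmetry goes back to Ooms [O]. The theorem was extended to all types in [CCHM].
- Strict unimodality was conjectured in [CMW]. For $W(a,b)$, Giaquinto, Irving, Lauve and Mastnak [GILM] proved unimodality, and Coll [C1] proved strict unimodality.
- Coll [C2] showed that unimodality fails for general parabolics. His result does not give arbitrarily many local maxima.
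- The spectrum of $W(a,b)$ is conjectured to be log-concave. Extending work of Mayers and Russoniello [MR], Coll [C1] proved this when $a\equiv\pm1,\pm2,\pm3\pmod b$ with $a\ge b$, and when $\min(a,b)\le128$. In all these cases the continued fraction of $a/b$ has bounded length.

**New results.** The first replaces the bound $h_k\ge1$ of [CHM] by the optimal one.

**Theorem A.** Every Frobenius seaweed in $\mathfrak{sl}(n)$ satisfies
$$h_k=h_{1-k}\ge N+1-k\qquad(1\le k\le N).$$
For $W(N,1)$, equality holds for all these $k$.

The second determines all possible large-scale shapes of the spectrum. Put $\nu_{\mathfrak g,L}=(\dim\mathfrak g)^{-1}\sum_kh_k\delta_{k/L}$. Let $\check\mu$ denote the reflection of a probability measure $\mu$ on $\mathbb R$.

**Theorem B.** A probability measure on $\mathbb R$ is a weak limit of measures $\nu_{\mathfrak g,L}$ with $L\to\infty$ if and only if it lies in the weakly closed convex hull of the measures $\mu*\check\mu$. Every $\mu*\check\mu$ is a limit along Frobenius parabolics. In particular, spectra of Frobenius parabolics can have arbitrarily many peaks.

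Thus the Gaussian limit conjectured in [CHM] is only one of many possibilities. The third result proves the log-concavity conjecture for almost all maximal parabolics.

**Theorem C.** There are absolute constants $C_0$ and $\eta>0$ such that the following hold for coprime $a\ge b$.

1. In $W(a,b)$, we have $h_k^2>h_{k-1}h_{k+1}$ whenever $h_k\ge C_0$.
2. If $a/b$ has more than $C_0$ partial quotients, the whole spectrum is strictly log-concave.
3. All but $O(n^{1-\eta})$ of the $\varphi(n)$ standard Frobenius maximal parabolics of $\mathfrak{sl}(n)$ have strictly log-concave spectrum.

The proof uses compactness and gives no numerical value of $C_0$, so it does not settle the full conjecture. By Theorems A and C, a failure could occur only for continued fractions of bounded length, and only within bounded distance of the ends of the spectrum.

**Notation.** For a Laurent polynomial $f$, let $f_j$ be the coefficient of $q^j$ and put $\bar f(q)=f(1/q)$. Inequalities between polynomials are coefficientwise. Put $H=\sum h_kq^k$ and $y=1+q^{-1}$. The known symmetry reads $H=q\bar H$. The constants in $\lesssim,\gtrsim,\asymp$ are absolute, except that in Section 7 they may depend on the sequence considered.

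## 2. Block histograms and Theorem A

We use the following facts from [CHM, §§3–6]. A seaweed is given by two divisions of $\{1,\dots,n\}$ into consecutive blocks, called top and bottom. Its meander joins symmetrically placed vertices within each block. The seaweed is Frobenius exactly when the meander is a single path.

In that case there is an integer potential $\psi$, unique up to a constant, which from left to right rises by $1$ along top arcs and falls by $1$ along bottom arcs. The spectrum consists of $n-1$ zeros and the numbers $\psi(i)-\psi(j)$, where $i>j$ lie in a common top block or $i<j$ lie in a common bottom block.

As in [GILM, C1, C2], we record each block by its *histogram* $P=\sum q^{\psi(i)}$. Counting ordered pairs gives
$$yH=H+\bar H=\sum_{\text{blocks}}P\bar P-2.\tag{1}$$
Hence $N$ is the largest *width* of a block, the width being $\max\psi-\min\psi$.

List the top and bottom histograms as $(A_1,A_2,\dots;B_1,B_2,\dots)$. By the Winding-up Lemma of [CHM], the Frobenius meanders are those obtained from the one-vertex meander by the three moves below and their mirror images. The mirror image, marked $*$, exchanges top with bottom and $q$ with $q^{-1}$. The move $\mathsf R$ requires $A_1(1)>B_1(1)$.

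| Move | Result | $F$ | $D$ |
|---|---|---|---|
| $\mathsf B$ | $(yA_1,A_2,\dots;\ q^{-1}A_1,B_1,\dots)$ | $A_1$ | $A_1$ |
| $\mathsf P$ | $(A_1+yA_2,A_3,\dots;\ q^{-1}A_2,B_1,\dots)$ | $A_2$ | $A_1+A_2$ |
| $\mathsf R$ | $(yA_1-B_1,A_2,\dots;\ q^{-1}A_1,B_2,\dots)$ | $A_1$ | $A_1-B_1$ |

To verify the histograms, note that each move prepends a reversed copy of the block $F$ with potentials lowered by $1$. In $\mathsf R$, the vertices of the first bottom block are deleted beforehand. The new first blocks are $D+q^{-1}F$ and $q^{-1}F$.

By (1), the new spectrum polynomial $H'$ satisfies
$$y(H'-H)=(D+q^{-1}F)(\bar D+q\bar F)-(D-F)(\bar D-\bar F),$$
that is,
$$H'=H+F\bar D+qD\bar F.\tag{2}$$

**Lemma 1.** Give the initial vertex potential $0$. After any sequence of moves:

1. every histogram has an interval as its support;
2. top supports meet $\{0,1\}$, and bottom supports meet $\{-1,0\}$;
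3. if $A_1(1)>B_1(1)$, then $\operatorname{supp}(A_1-B_1)$ meets $\{0,1\}$, and the mirror statement holds.

*Proof.* The assertions are mirror invariant and hold initially, so consider an unstarred move. Both $F$ and $D$ have supports meeting $\{0,1\}$, and the new $A_1-B_1$ is $D$. This gives 2 and 3. For $\mathsf B$ and $\mathsf P$, the support of $D$ is an interval containing that of $F$. For $\mathsf R$, it is contained in that of $F$. In either case $D+q^{-1}F$ has interval support. ∎

**Proof of Theorem A.** We induct on the moves, starting from $H=0$ and $N=0$. By mirror symmetry it suffices to treat unstarred moves. Since $H'\ge H$, we may assume that $N'>N$. Then $N'$ is the width of $D+q^{-1}F$.

For $\mathsf R$, this forces $N'=N+1$, with $F$ of width $N$ and $D,F$ of the same degree. So $qD\bar F\ge q+\dots+q^{N+1}$, and (2) finishes this case.

For $\mathsf B$ and $\mathsf P$, write $\operatorname{supp}F=[\gamma,\delta]\subset[\alpha,\beta]=\operatorname{supp}D$ and $\ell=\delta-\gamma+1$. It suffices to show
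$$N\ge N'-\ell,\qquad h_k'-h_k\ge\min(\ell,N'+1-k)\quad(1\le k\le N').$$

Suppose $\gamma=\alpha$. Then $N'=\beta-\alpha+1$, and the term $qD\bar F$ gives the second inequality. The first says $N\ge\beta-\delta$, which is trivial if $\beta=\delta$. Otherwise $\beta\in\operatorname{supp}A_1$. The first top and bottom blocks are nested, so the larger one contains the potential $\beta$ and, by Lemma 1, a potential at most $0$. Since $\delta\ge0$, its width is at least $\beta-\delta$.

Suppose $\gamma>\alpha$. Then $N'=\beta-\alpha$ and $[\alpha,\gamma-1]\subset\operatorname{supp}A_1$. As $N'>N$, we have $\beta\notin\operatorname{supp}A_1$, so $\beta=\delta$. Thus $N'-\ell=\gamma-1-\alpha\le N$, and the term $F\bar D$ gives the second inequality.

Finally, $W(N,1)$ has top histograms $q+\dots+q^N$ and $1$, which give $h_k=N+1-k$. ∎

## 3. Proof of Theorem B

**Necessity.** If $\dim\mathfrak g$ stays bounded, the limit is $\delta_0$. Otherwise pass to a subsequence with $\dim\mathfrak g\to\infty$. In (1), neither the factor $y$ nor the constant $2$ affects the limit. After normalization, $\sum P\bar P$ is a convex combination of measures $\mu*\check\mu$, with weights proportional to $P(1)^2$.

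**Sufficiency.** The set of limits is weakly closed, and translating $\mu$ does not change $\mu*\check\mu$. So it suffices to realize
$$\sum_{i=1}^Iw_i\,\mu_i*\check\mu_i,\qquad \mu_i=\sum_{j=1}^Jp_{ij}\delta_{-x_{ij}},$$
with all $w_i,p_{ij},x_{ij}$ positive.

Let $\mathsf S$ be $\mathsf B$ followed by $\mathsf B^*$, and let $\mathsf T$ be $\mathsf P$ followed by $\mathsf B^*$. The move $\mathsf S$ generalizes the endpoint extension of [C2]. On the list of top histograms,
$$\mathsf S:(s,\dots)\mapsto(s,ys,\dots),\qquad \mathsf T:(X,u,\dots)\mapsto(u,X+yu,\dots).$$
Let $\mathsf G(R,k)$ consist of $\mathsf S^{R+1},\mathsf P^R,\mathsf B^k,\mathsf T$, applied in this order. It acts by
$$(s,\dots)\mapsto(ys,X,\dots),\qquad X=\big(y^k(1+Ry^2)+y^2\big)s.$$

Let $L$ be a large integer. Starting from one vertex, perform stages $i=1,\dots,I$, where stage $i$ is
$$\mathsf S,\quad\mathsf G(R_{i1},k_{i1}),\ \dots,\ \mathsf G(R_{iJ},k_{iJ}),\quad\mathsf P^J,\quad\mathsf B^L,\quad\mathsf T.$$
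This stage begins with first top histogram $s=y^{i-1}$. Let $X_{ij}$ be the histograms produced by its $\mathsf G$ moves. After $\mathsf P^J$, the first top histogram is $P_i=y^Js+y\sum_jX_{ij}$. The stage changes the top list from $(s,\dots)$ to $(ys,\ y^LP_i+y^2s,\dots)$. It also creates bottom blocks $q^{-1}y^mP_i$ for $0\le m<L$, which are never altered afterwards. Call these $L$ blocks, together with $y^LP_i+y^2s$, the *main blocks* of the stage.

Take $k_{ij}=\lfloor2Lx_{ij}\rfloor$. Since $2^{k_{ij}}=o(2^{L^2})$, we can choose $R_{ij}$ so that $X_{ij}(1)\sim\sqrt{w_i}\,p_{ij}2^{L^2}$. The coefficients of $y^k$ form a binomial distribution with mean $-k/2$ and variance $k/4$. So $P_i$, normalized and rescaled by $L$, tends to $\mu_i$. For every main block $P$ of stage $i$, the normalized and rescaled $P\bar P$ therefore tends to $\mu_i*\check\mu_i$, uniformly in $m$.

The squared sizes of these blocks sum to $(\frac43+o(1))4^LP_i(1)^2$, which is asymptotically proportional to $w_i$. Since the top and bottom sizes have equal sums, all non-main blocks have total size $\sum_iP_i(1)+O(1)$. Their contribution to (1) is thus negligible, and we obtain the required limit.

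If $I=1$, omit the first $\mathsf S$ and the last $\mathsf T$ of the stage. The result has one top block, so it is a parabolic.

Finally, take $\mu$ uniform on $\{0,\dots,m\}$. The limit has $2m+1$ atoms and no mass between them. Hence for large $L$ the spectrum has at least $2m+1$ peaks. ∎

## 4. Maximal parabolics as a matching model

Realize $W(a,b)$ with two top histograms $(A,B)$ and one bottom block. Then
$$T:=H+1=A\bar A+B\bar B+A\bar B.\tag{3}$$
Reflecting the meander sends $(A,B)$ to $(\bar B,\bar A)$ and preserves $T$. The move $\mathsf R^*$ and its reflection are
$$U(A,B)=(q(A+B),B),\qquad V(A,B)=(A,q^{-1}(A+B)).$$
These recursions appear in [GILM, C1]. The next lemma is contained in [GILM]; we include a short proof. We also use the standard fact that products of nonnegative symmetric unimodal polynomials are symmetric and unimodal.

**Lemma 2.** The polynomials $H$, $A\bar A$ and $B\bar B$ are unimodal.

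*Proof.* For $t\in\frac12\mathbb Z$, say that $f$ *leans right of $t$* if $f_j\ge f_{2t-j}$ for all $j\ge t$. A polynomial symmetric about $0$ is unimodal exactly when it leans right of $-\frac12$, and then it leans right of every $t\le0$.

We show by induction from $(q,1)$ that $A\bar A$, $B\bar B$ and $A\bar B$ lean right of every $t\le0$. Since $\bar H$ is symmetric about $-\frac12$, the polynomial $(A+B)(\bar A+\bar B)=\bar H+1+A\bar B$ leans right of $-\frac12$, and so is unimodal. The new cross term is $q(A\bar B+B\bar B)$ or $q(A\bar B+A\bar A)$. This completes the induction.

Finally, $(1-q^{-1})H=H-\bar H=A\bar B-\bar AB$ gives $h_k\ge h_{k+1}$ for $k\ge0$. ∎

Write $a/b=[c_r;c_{r-1},\dots,c_1]$. Up to a common monomial, $(A,B)$ is obtained by alternating runs of $U$ and $V$ of lengths $c_1,\dots,c_r$, ending with a $U$-run. The starting vector is $(0,1)$ if the first run is a $U$-run, and $(1,0)$ otherwise.

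Put $\varepsilon_i=(-1)^{r-i}$ and $\beta_i=\sum_{j=1}^{c_i}q^{\varepsilon_ij}$. Then $(A,B)=(K_r,K_{r-1})$, where
$$K_{-1}=0,\qquad K_0=1,\qquad K_i=\beta_iK_{i-1}+q^{\varepsilon_ic_i}K_{i-2}.$$
These are $q$-continuants in the sense of [MO], up to normalization.

By (3), $T=K_r(\bar K_r+\bar K_{r-1})+K_{r-1}\bar K_{r-1}$. This is the weighted sum over matchings of the path $1,\dots,r,r',\dots,1'$ with the following weights.

- An uncovered vertex $i$ has weight $\beta_i$. An uncovered vertex $i'$ has weight $\bar\beta_i$, except that $r'$ has weight $1+\bar\beta_r$.
- The edges $\{i-1,i\}$, $\{(i-1)',i'\}$ and $\{r,r'\}$ have weights $q^{\varepsilon_ic_i}$, $q^{-\varepsilon_ic_i}$ and $1$.

Substitute $q=1/x$ and factor out the highest power of $q$ at each vertex. With $[m]_x=1+x+\dots+x^{m-1}$, we find that $T(1/x)$ is a monomial times
$$Z(x)=\sum_{\text{matchings }\mathcal M}\ \prod_{e\in\mathcal M}x^{j_e}\prod_{v\text{ uncovered}}[n_v]_x.\tag{4}$$
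Here $n_i=n_{i'}=c_i$, except that $n_{r'}=c_r+1$. The exponents are as follows.

- For $2\le i\le r$, the edge $\{i-1,i\}$ has $j_e=-1$ if $\varepsilon_i=1$, and the edge $\{(i-1)',i'\}$ has $j_e=-1$ if $\varepsilon_i=-1$.
- The other of these two edges has $j_e=c_{i-1}+c_i-1$ if $i<r$, and $j_e=c_{r-1}+c_r$ if $i=r$.
- The middle edge has $j_e=c_r$.

Define a *chain* to be a disjoint union of paths with integers $n_v\ge1$, in which each edge $e=uv$ is either *heavy* ($j_e=-1$) or *light* ($1\le j_e\le n_u+n_v$), and the heavy edges are pairwise disjoint. Deleting vertices from a chain gives a chain.

The chain of $W(a,b)$ has $r-1$ heavy edges, which cover all but two vertices. The lowest term of (4) uses all of them, and omitting one raises the exponent by $1$. Hence
$$x^{r-1}Z(x)=\sum_{j\ge0}T_{N-j}x^j,\qquad T_N=1,\qquad T_{N-1}\ge r-1.\tag{5}$$

For any chain and $0<x\le1$, let $S$ be the random variable with generating function $Z(xz)/Z(x)$. Put
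$$\tau_v=[n_v]_x\asymp\min\Big(n_v,\frac1{1-x}\Big),\qquad d_e=\frac{x^{j_e}}{\tau_u\tau_v},\qquad\sigma^2=x\sum_v\tau_v^2.$$
To sample $S$, choose a matching $\mathcal M$ with probability proportional to $\prod_{e\in\mathcal M}d_e$. Independently choose $\xi_v$ with $\Pr(\xi_v=j)=x^j/\tau_v$ for $0\le j<n_v$. Then
$$S=\sum_{e\in\mathcal M}j_e+\sum_{v\text{ uncovered}}\xi_v.$$

## 5. Two uniform estimates

**Lemma 3.** For any chain and $m\in\{2,3\}$, the $m$-th cumulant of $S$ has absolute value $\lesssim x\sum_v\tau_v^m$.

*Proof.* It suffices to treat one path, with vertices $1,2,\dots$. In this proof, primes denote derivatives in $\log x$, so the cumulants are derivatives of $\log Z$. Considering $x\le\frac12$ and $x\ge\frac12$ separately gives $\mathbb E\xi_v^m\lesssim x\tau_v^m$. Hence
$$|(\log\tau_v)^{(m)}|\lesssim x\tau_v^m\qquad(m=1,2,3).\tag{6}$$

Index the edge $\{v-1,v\}$ by $v$. Then $Z=\prod\tau_v\prod\rho_v$, where
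$$\rho_1=1,\qquad\rho_v=1+d_v/\rho_{v-1}.\tag{7}$$
Put $u_v=\log\rho_v$, $l_v=\log d_v$, $w_v=l_v-u_{v-1}$, $\pi_v=1-1/\rho_v$ and $\omega_v=\pi_v(1-\pi_v)$. Since $u_v=\log(1+e^{w_v})$,
$$u'=\pi w',\qquad u''=\pi w''+\omega w'^2,\qquad u'''=\pi w'''+3\omega w'w''+\omega(1-2\pi)w'^3.$$

Let $t_v=\tau_{v-1}+\tau_v$. For a light edge with exponent $j$, we have $\pi_v\le\min(\frac12,x^j)$, and for $m\le3$,
$$x^jj^m\lesssim x\min\Big(j,\frac1{1-x}\Big)^m\lesssim xt_v^m.$$
For a heavy edge, $|l_v'|\lesssim t_v$ and $\rho_{v-1}\le2$, so $1-\pi_v\le\min(1,2x\tau_{v-1}\tau_v)\le8x$. Thus in both cases
$$\pi_v|l_v'|\lesssim t_v,\qquad\omega_v\le8x,\qquad\omega_v|l_v'|^m\lesssim xt_v^m,\qquad\pi_v\pi_{v-1}\le\tfrac12.$$

By the last inequality, if $f_1=0$ and $|f_v|\le\pi_v|f_{v-1}|+b_v$, then $\|f\|_p\le4\|b\|_p$ for every $p\ge1$.

Applied to $u'$, this gives $\|u'\|_m\lesssim\|\tau\|_m$, and hence $\sum\omega_v|w_v'|^m\lesssim x\|\tau\|_m^m$ for $m=2,3$. Applied to $u''$, it gives
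$$\|u''\|_1\lesssim x\|\tau\|_2^2,\qquad\|u''\|_{3/2}^{3/2}\lesssim x\|\tau\|_3^3.$$
Applied to $u'''$, together with $\omega|w'w''|\le\omega|w'|^3+|w''|^{3/2}$, it gives $\|u'''\|_1\lesssim x\|\tau\|_3^3$. With (6), this proves the lemma. ∎

Order the $\tau_v$ as $\tau_{(1)}\ge\tau_{(2)}\ge\cdots$, and put $\sigma_*^2=x\sum_{l\ge4}\tau_{(l)}^2$.

**Lemma 4.** For the chain of $W(a,b)$ with $r\ge2$, the function $\phi(\theta)=\mathbb Ee^{i\theta S}$ satisfies
$$|\phi(\theta)|\lesssim(\sigma_*|\theta|)^{-7/2}\qquad(0<|\theta|\le\pi).$$

*Proof.* Put $t=\tau_{(4)}$. We first show that
$$|\phi(\theta)|\lesssim(t|\theta|)^{-4}.\tag{8}$$
We may assume $t>2$, so that $x>\frac12$ and $|[m]_{xe^{i\theta}}|\lesssim1/|\theta|$ for all $m$. Let $Z_0$ be the polynomial of the chain with the four vertices of largest $\tau_v$ deleted. Removing from a matching the edges that meet those vertices is an at most $3^4$-to-one map. Each removed edge has weight at most $2$ in modulus, and all $\tau_v\ge1$. Hence $|Z(xe^{i\theta})|\lesssim|\theta|^{-4}Z_0(x)$. Since $Z(x)\ge t^4Z_0(x)$, (8) follows.

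For a heavy edge $e=uv$, let $\phi_e$ be the characteristic function of the two-vertex chain $e$, and let $\tau_e=\max(\tau_u,\tau_v)$. We claim that
$$1-|\phi_e(\theta)|\gtrsim x\min(1,\tau_e^2\theta^2).\tag{9}$$
If $\tau_e\le2$, the values $-1$ and $0$ have probabilities at least $\frac15$ and $\frac x5$, which gives (9).

If $\tau_e=\tau_u>2$, the edge is unused with probability at least $\frac12$. Put $m=\lfloor\tau_u/2\rfloor+1$. Then $2\le m\le n_u$, and $x^{m-1}\ge\frac12$ because $x\ge1-1/\tau_u$. So the law of $\xi_u$ contains the uniform law on $\{0,\dots,m-1\}$ as a mixture component of weight at least $\frac14$. The characteristic function $\chi$ of that uniform law satisfies $1-|\chi(\theta)|\gtrsim\min(1,m^2\theta^2)$. This proves (9).

Now condition on the set of light edges in $\mathcal M$. The heavy edges not touched by this set contribute independent summands, so
$$|\phi|\le\mathbb E\prod_{e\text{ untouched}}|\phi_e|.$$
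A light edge has $d_e\le1$, so it is used with conditional probability at most $\frac12$, whatever the other light edges do. The set of used light edges is therefore stochastically dominated by independent fair coins.

Split the heavy edges alternately into two classes. No light edge touches two edges of the same class, so each class gives $|\phi|\le\prod_e\big(1-\frac14(1-|\phi_e|)\big)$. Take the geometric mean of the two bounds and apply (9). Only two vertices lie on no heavy edge, so for an absolute $\delta>0$,
$$|\phi(\theta)|\lesssim\exp\Big(-\delta x\sum_v\min(1,\tau_v^2\theta^2)\Big)\le\exp\big(-\delta\sigma_*^2\min(\theta^2,t^{-2})\big).$$
This proves the lemma when $|\theta|\le1/t$. Otherwise it gives $|\phi|\lesssim(\sigma_*/t)^{-28}$. Multiply the $\frac18$ power of this bound by the $\frac78$ power of (8). ∎

## 6. One dominant partial quotient

Lemma 4 is too weak when one partial quotient dominates. In that situation we use an exact formula for the second differences of the spectrum.

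Fix $i$, and put $c=c_i$ and $s^2=1+\sum_{j\ne i}c_j^2$. Let $Y=K_{i-1}\bar K_{i-1}$. Let $T^\circ=H^\circ+1$ be the polynomial (3) for the run lengths $c_{i+1},\dots,c_r$, with $H^\circ=0$ if $i=r$.

Deleting $i$ and $i'$ from the path leaves the matching sum $YT^\circ$. By symmetry, its normalized coefficients have mean in $[0,\frac12]$. By Lemma 3 at $x=1$, they have variance $\lesssim s^2$.

**Lemma 5.** There is an absolute constant $\Lambda$ such that $h_k^2>h_{k-1}h_{k+1}$ for $1\le k\le c-\Lambda s$.

*Proof.* **Step 1: an identity.** By reflection, assume that run $i$ is a $U$-run. In this proof, $(A,B)$ denotes the pair before that run, so $Y=B\bar B$. Let $M$ be the matrix of the later runs.

Write $qB=A+B^-$. Here $B^-\ge0$, because either the previous move was $V$ or $(A,B)=(0,1)$. Put
$$Q=qB+(q-1)A=qA+B^-,\qquad\Delta=2-q-q^{-1},\qquad \mathbf e=(1,0),\qquad \mathbf f=(q,1-q).$$
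Then $0\le Q\le(q+q^2)B$, and
$$(1-q)U^c(A,B)=B\,\mathbf f-q^cQ\,\mathbf e.\tag{10}$$
The symmetry $H=q\bar H$ for the pair $(A,B)$ is equivalent, on expanding, to
$$Q\bar Q=(1-\Delta)Y+\Delta.\tag{11}$$

Let $\langle \mathbf u,\mathbf v\rangle=u_1\bar v_1+u_2\bar v_2+u_1\bar v_2$, so that $\langle M\mathbf e,M\mathbf e\rangle=T^\circ$. Put $\mathbf e'=(0,1)$ and $\mathbf f'=(1-q^{-1},q^{-1})$. Regard vectors as columns, and let $\dagger$ denote transposition followed by $q\mapsto q^{-1}$. Then
$$\Omega:=\begin{pmatrix}\Delta&q-1\\q^{-1}-1&\Delta\end{pmatrix}=\mathbf f\mathbf f^\dagger-(1-\Delta)\mathbf e\mathbf e^\dagger=\mathbf f'\mathbf f'^\dagger-(1-\Delta)\mathbf e'\mathbf e'^\dagger.$$
We have $U\mathbf f=\mathbf f$, $U\mathbf e=q\mathbf e$, $V\mathbf f'=\mathbf f'$ and $V\mathbf e'=q^{-1}\mathbf e'$. Hence $M\Omega M^\dagger=\Omega$. (A related invariant form is used in [C1].) Adding the entries $11$, $22$ and $12$ gives
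$$\langle M\mathbf f,M\mathbf f\rangle=(1-\Delta)T^\circ+2\Delta+q-1.$$
Substituting this, (10) and (11) into (3), we obtain $\Delta H=G-E$, where
$$G=H^\circ\Theta+(1+q)Y,\qquad\Theta=2(1-\Delta)Y+\Delta=2Q\bar Q-\Delta,$$
$$E=q^cQ\bar B\langle M\mathbf e,M\mathbf f\rangle+q^{-c}B\bar Q\langle M\mathbf f,M\mathbf e\rangle.$$

**Step 2: an upper bound for $E$.** Put $\Gamma=(H^\circ+1+q)Y$ and $m=\Gamma(1)$. By Lemma 2, $\Gamma$ is symmetric about $\frac12$ and unimodal. Also $YT^\circ\le\Gamma\le(1+q)YT^\circ$, so $\sum j^2\Gamma_j\lesssim ms^2$. Therefore, for $d\ge2$,
$$\sum_{|j|\ge d}\Gamma_j\lesssim\frac{ms^2}{d^2},\qquad\max_{|j|\ge d}\Gamma_j\lesssim\frac{ms^2}{d^3}.\tag{12}$$

If $M$ is the identity, then $\langle \mathbf e,\mathbf f\rangle=1$ and $\langle \mathbf f,\mathbf e\rangle=q$. Otherwise the first move of $M$ is $V$, and $0\le V\mathbf f\le(1+q)V\mathbf e$ gives $0\le M\mathbf f\le(1+q)M\mathbf e$. In both cases,
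$$0\le E\le(q^c+q^{-c-2})(1+q)^2\,\Gamma.\tag{13}$$

**Step 3: a lower bound for $G$.** We find a nonnegative $G^\flat$, unimodal and symmetric about $\frac12$, with $G^\flat\le G$, $G^\flat\le\Gamma$ and $G^\flat(1)\ge m/6$.

If $B(1)=1$, then $Y=1$ and $\Theta=q+q^{-1}$. Since $(q+q^{-1})H^\circ\ge H^\circ$, we may take $G^\flat=\Gamma$.

Suppose $B(1)\ge2$. The polynomial $Y$ is unimodal, and $Y_0>Y_1$ by Cauchy–Schwarz. So for $j\ge1$,
$$\Theta_j=2(Y_{j-1}-Y_j+Y_{j+1})-\mathbf 1_{j=1}\ge Y_{j+1}.$$
In the Euclidean norm on coefficients, $\|Q\|^2\ge Q(1)\ge2$. Hence
$$\Theta_0=2\|Q\|^2-2\ge\|Q\|^2\ge\|A\|^2+\|B^-\|^2\ge Y_0/2.$$
Thus $\Theta\ge\Theta^\flat:=\frac12\big(Y_0+\sum_{j\ne0}Y_{|j|+1}q^j\big)$. The polynomial $\Theta^\flat$ is symmetric, unimodal and at most $Y$, and $\Theta^\flat(1)=\frac12(Y(1)-2Y_1)\ge Y(1)/6$. Take $G^\flat=H^\circ\Theta^\flat+(1+q)Y$.

**Step 4: conclusion.** Put $p_j=h_j-h_{j+1}$, which is nonnegative for $j\ge0$. Then $p_0=0$, $p_j-p_{j-1}=G_j-E_j$, and
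$$h_k^2-h_{k-1}h_{k+1}=p_{k-1}p_k+h_k(G_k-E_k).\tag{14}$$
Let $d=c-k\ge\Lambda s$. By (12) and (13),
$$E_k\lesssim\frac{ms^2}{d^3},\qquad\sum_{j=1}^kE_j\lesssim\frac m{\Lambda^2},\qquad h_k=\sum_{j>k}(j-k)(E_j-G_j)\lesssim md.$$

Note that $\sum_{j\ge1}G^\flat_j\ge m/12$. Suppose first that $\sum_{j\ge k}G_j^\flat\ge m/24$. By (12), at least $m/48$ of this sum comes from $j\lesssim s$. Unimodality then gives $G_k\ge G_k^\flat\gtrsim m/s$. For large $\Lambda$ we get $G_k>E_k$. Hence $2h_k>h_{k-1}+h_{k+1}$, which implies the claim.

Otherwise $\sum_{1\le j<k}G_j\ge m/24$, so $p_{k-1},p_k\ge m/48$ for large $\Lambda$. Since $h_kE_k\lesssim m^2/\Lambda^2$, the expression (14) is positive for large $\Lambda$. ∎

## 7. Proof of Theorem C

We combine exponential tilting with a local limit argument, an approach to log-concavity in the spirit of [OR].

Suppose that part 1 fails. By symmetry there is a sequence of triples $(a,b,k)$ with $1\le k<N$, $h_k\to\infty$ and $h_k^2\le h_{k-1}h_{k+1}$. Since $T=H+1$, also
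$$T_k^2\le T_{k-1}T_{k+1}.\tag{15}$$

By (5), $X=N-r+1-S$ takes the value $j$ with probability proportional to $T_jx^{-j}$. Its mean is below $\frac12$ at $x=1$ and tends to $N$ as $x\to0$. Choose $x\in(0,1)$ with $\mathbb EX=k$. Passing to subsequences, which we do freely, we are in one of three cases.

### Case 1: $\sigma$ is bounded

Each $\tau_v$ is nondecreasing in $x$. Writing $\operatorname{Var}_z$ for the variance at parameter $z$, Lemma 3 gives
$$N-k=\int_0^x\operatorname{Var}_z(S)\,\frac{dz}z\lesssim\sigma^2.$$
So we may assume that $m=N-k\ge1$ is fixed. By (4), $h_k\le2^{2r}(m+1)^{2r}$, and therefore $r\to\infty$.

Use (7) with a complex variable $z$, where $0<|z|\le\frac1{100}$. Then $|\tau_v-1|\le\frac1{99}$. Induction on $v$ gives $|\rho_v|\ge\frac12$ for all $v$, and moreover:

- $|\rho_v-1|\le\frac1{25}$ for light edges;
- $|z\rho_v-1|\le\frac12$ for heavy edges, since there $z\rho_v=z+(\tau_{v-1}\tau_v\rho_{v-1})^{-1}$.

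Thus $z^{r-1}Z(z)$ is a product of at most $4r$ holomorphic factors, each within $\frac12$ of $1$ on this disc. By Cauchy's estimates, its logarithm $\sum_{j\ge1}\ell_jz^j$ has $\ell_j=O_j(r)$. By (5), $\ell_1\ge r-1$. Exponentiating gives $T_{N-j}\sim\ell_1^j/j!$ for each fixed $j$. Hence $T_k^2/(T_{k-1}T_{k+1})\to(m+1)/m$, contradicting (15).

### Decoupling when $\sigma\to\infty$

Let $I$ be a set of vertices with $\tau_v\ge\sigma^{3/4}$. If $I$ is nonempty, then eventually $x\ge\frac12$, and $|I|\lesssim\sigma^{1/2}$. Since $\Pr(e\in\mathcal M)\le d_e$, the matching meets $I$ with probability $\lesssim\sigma^{-1/4}$. Conditioned on the complementary event, $S$ is an independent sum
$$\sum_{v\in I}\xi_v+S_I,\tag{16}$$
where $S_I$ belongs to the chain with $I$ deleted. This conditioning changes the law of $S$ by $o(1)$ in total variation. Since $\operatorname{Var}S\lesssim\sigma^2$, Cauchy–Schwarz shows that it changes the mean by $o(\sigma)$.

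### Case 2: $\sigma\to\infty$ and $\sigma_*/\sigma\to0$

Let $c=c_i$ be a largest partial quotient. We have $\tau_j\le\tau_{j'}\le2\tau_j$ for all $j$. For $j\ne i$, the four vertices $i,i',j,j'$ show that $\tau_j\le\tau_{(4)}$. Hence
$$x\sum_{v\ne i,i'}\tau_v^2\lesssim\sigma_*^2=o(\sigma^2).$$
It follows that $\tau_i\asymp\sigma$ and $1-x\le1/\tau_i\lesssim1/\sigma$. Consequently $c_j\asymp\tau_j$ for $j\ne i$, and $s=o(\sigma)$ in the notation of Section 6.

Apply (16) with $I=\{i,i'\}$. These two vertices contribute at most $c-\xi_i$ to $X$. We have $\mathbb E\xi_i\ge\tau_i/2-1$, since every atom of $\xi_i$ is at most $1/\tau_i$.

The other vertices have matching sum $YT^\circ$. Their mean contribution is at most $\frac12$ at parameter $1$. By Lemma 3, it changes by $O(s^2\log(1/x))=o(\sigma)$ on moving to parameter $x$. Hence
$$k\le c-\tau_i/2+o(\sigma)\le c-\Lambda s$$
eventually. This contradicts Lemma 5.

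### Case 3: $\sigma\to\infty$ and $\sigma_*\gtrsim\sigma$

The variables $\hat S=(S-\mathbb ES)/\sigma$ have bounded variance. So we may assume that they converge in law to a variable $S_\infty$ of mean $0$. Put
$$\tilde f(t)=\frac1{2\pi}\int_{-\pi\sigma}^{\pi\sigma}e^{-iut}\,\mathbb Ee^{iu\hat S}\,du.$$
By Lemma 4, the integrand has modulus $\lesssim\min(1,|u|^{-7/2})$. By dominated convergence, $S_\infty$ has a $C^2$ density $f$, and $\tilde f\to f$ uniformly together with two derivatives.

For integers $j$, Fourier inversion shows that $\tilde f(j/\sigma)$ is proportional to $x^jT_{k-j}$. To contradict (15), it therefore suffices to prove
$$f(0)>0,\qquad(\log f)''(0)<0.\tag{17}$$
Indeed, $\log\tilde f$ is then eventually strictly concave on a fixed neighbourhood of $0$.

Call a law *$v$-strongly log-concave* if it is a point mass or has a density $g$ with $g(t)e^{t^2/(2v)}$ log-concave. We use the following standard facts (see [SW]). Convolution preserves log-concavity. It also preserves strong log-concavity, with the parameters $v$ adding. For fixed $v$, the strongly log-concave laws have sub-Gaussian tails and are closed under translations and weak limits.

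Put $\lambda=\log(1/x)$. If $\lambda\sigma\to\infty$, take $I=\emptyset$ in (16). Otherwise assume $\lambda\sigma\to\kappa<\infty$, and let $I$ consist of all pairs $i,i'$ with $\tau_i\ge\sigma^{3/4}$. In both cases $\max_{v\notin I}\tau_v=o(\sigma)$. We identify the limit in three independent parts.

*The vertices outside $I$.* By Lemma 3, the third cumulant of $S_I$ is $o(\sigma^3)$, uniformly over all parameters at most $x$. Taylor's formula gives, for each $u\ge0$,
$$\log\mathbb Ee^{-u(S_I-\mathbb ES_I)/\sigma}=\frac{u^2\operatorname{Var}S_I}{2\sigma^2}+o(1).$$
By tightness and uniqueness of Laplace transforms, $(S_I-\mathbb ES_I)/\sigma$ converges along a subsequence to a Gaussian, possibly degenerate.

*The very long pairs in $I$.* A pair in $I$ with $c_i\ge\sigma$ has $\tau_i\gtrsim\sigma$, so there are boundedly many such pairs. We may thus assume that a fixed number $p\ge0$ of pairs in $I$ have $c_i/\sigma\to\infty$, and that all others have $c_i\lesssim\sigma$. If $p>0$, then $\tau_i\lesssim\sigma$ forces $\kappa>0$. The corresponding $2p$ variables $\xi_v/\sigma$ then converge to independent exponentials of rate $\kappa$.

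*The remaining pairs in $I$.* For these, $c_i\lesssim\tau_i$, so $\sum c_i^2\lesssim\sigma^2$. If $r'$ is among them, replacing $n_{r'}$ by $c_r$ costs $o(1)$ in total variation. Each $\xi_i$ is the integer part of a variable with density proportional to $e^{-\lambda t}$ on $[0,c_i]$. Using these continuous variables changes the sum by at most $|I|=o(\sigma)$.

The sum over one pair then has density proportional to $e^{-\lambda t}\min(t,2c_i-t)$ on $[0,2c_i]$, which is $c_i^2$-strongly log-concave. So the sum over all these pairs, divided by $\sigma$, is strongly log-concave with a bounded parameter.

Altogether, $S_\infty$ is the independent sum of a strongly log-concave variable and $2p$ exponentials. Thus $f$ is log-concave, and so it is positive at its mean $0$. If $p=0$, (17) follows at once.

Suppose $p\ge1$. Let $g$ be the log-concave density of the sum with one exponential omitted, and put $w(t)=\kappa e^{\kappa t}g(t)$. Then
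$$\Phi(t):=e^{\kappa t}f(t)=\int_{-\infty}^tw.$$
At least one exponential remains in $g$, and $\Phi(0)>0$, so $w$ is positive near $0$. There $w=\Phi'$ is $C^1$. With $\alpha=w'(0)/w(0)$, the second inequality in (17) says that $\alpha\Phi(0)<w(0)$.

This is clear if $\alpha\le0$. If $\alpha>0$, log-concavity gives $w(t)\le w(0)e^{\alpha t}$, and so $\alpha\Phi(0)\le w(0)$. Equality would make $g$ exactly exponential on $(-\infty,0)$, whereas its left tail is sub-Gaussian. This proves (17), and with it part 1.

### Parts 2 and 3

Take $C_0$ to be an integer, at least $2$. By Lemma 2 and (5), $h_k\ge r-1$ for $1\le k<N$. So part 2 follows from part 1 and symmetry.

If $r\le C_0$, then $n=a+b\asymp c_1\cdots c_r$. The largest $c_i$ is therefore $\gtrsim n^{1/C_0}$, and the others have product $\lesssim n^{1-1/C_0}$. Since $n$ is strictly increasing in each $c_i$, the other partial quotients, the position $i$ and $n$ determine $c_i$. Hence there are $O\big(n^{1-1/C_0}(\log n)^{C_0}\big)$ such pairs $(a,b)$. This gives part 3 with $\eta=1/(2C_0)$. ∎
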